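\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\OO{\mathcal O}
\def\KK{\mathcal K}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\ord}{Min}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MV}{MV}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Canonical models of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an irreducible nondegenerate complete intersection in a $d$-dimensional torus over an algebraically closed field of any characteristic, with Newton polytopes $P_1,\dots,P_r$ of arbitrary dimensions. If $P=P_1+\dots+P_r$ is $d$-dimensional and has nonempty Fine interior $F(P)$, we construct canonical and minimal models of $Z$ as closures in explicit toric varieties. We prove that
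$\kappa(Z)=\min_J\{\dim(F(P)+\sum_{j\in J}P_j)-|J|\}$
and determine the Iitaka fibration, the canonical volume and all plurigenera. In general there is a largest subsystem with nonempty Fine interior. Either $Z$ is birational to the variety defined by this subsystem, or $Z$ is birational to a Fano fibration. In characteristic zero this variety is the maximal rationally connected quotient of $Z$. These results extend Batyrev's theorem on hypersurfaces. They also correct its choice of the ambient toric variety, which can fail in every dimension $d\ge4$.
\end{abstract}

\maketitle

\section{Historical background}

We work over an algebraically closed field $k$ of arbitrary characteristic. Fix dual lattices $M$ and $N$ of rank $d$ and put $\T=\Spec k[M]$. For a polytope $Q\subset M_\R$ and $y\in N_\R$ we write $\ord_Q(y)=\min_{x\in Q}\<x,y\>$.

Let $P_1,\dots,P_r\subset M_\R$ be lattice polytopes, and let $f_i\in k[M]$ have all its exponents in $P_i$. Usually $P_i$ is the Newton polytope of $f_i$. For $\nu\in N$ let $f_i^\nu$ be the sum of those terms of $f_i$ whose exponents $m$ satisfy $\<m,\nu\>=\ord_{P_i}(\nu)$. The system $f_1,\dots,f_r$ and its zero set $Z\subset\T$ are called {\em nondegenerate} if, for every $\nu\in N$ including $\nu=0$, the differentials of $f_1^\nu,\dots,f_r^\nu$ are linearly independent at all common zeros of these polynomials in $\T$. In characteristic zero this holds for general coefficients \cite{Kho77}. We use the notation
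\[ [r]=\{1,\dots,r\},\qquad P_J=\sum_{j\in J}P_j\quad(J\subseteq[r]),\qquad P=P_{[r]},\qquad n=d-r, \]
where $P_\emptyset=\{0\}$.

Khovanski\u{\i} showed that $Z$ has a smooth projective model $\overline Z$ in a suitable toric variety. Using the Koszul complex he computed its arithmetic genus and, for $d$-dimensional polytopes $P_i$, its geometric genus \cite{Kho77,Kho78}. For polytopes of smaller dimension, the number of components and some of the numbers $h^{p,0}$ were found in \cite{Kho16,KK15}. By birational invariants of $Z$ we always mean those of $\overline Z$.

The model $\overline Z$ is rarely minimal. For $r=1$ and in any characteristic, Ishii \cite{Ish99} proved that a different toric compactification gives a minimal model or a Fano fibration. Her construction involves a rational polytope $F(P)\subset P$, the {\em Fine interior}, which goes back to Fine and Reid \cite{Fin83,Rei87}. Batyrev \cite{Bat23} considered complex hypersurfaces with $\dim P=d$ and $F(P)\ne\emptyset$. His main theorem provides a distinguished model $\widetilde Z$ with canonical singularities, minimal models crepant over $\widetilde Z$, the formula $\kappa(Z)=\min\{\dim F(P),d-1\}$, the Iitaka fibration and the number $(K_{\widetilde Z})^{d-1}$. Giesler \cite{Gie21} computed the plurigenera of these hypersurfaces. The case $F(P)=\emptyset$ is treated in \cite{Bat24,Boh24}.

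For $r>1$ one has the Calabi--Yau varieties of Batyrev and Borisov \cite{BB96}, their quasismooth generalizations \cite{ACG26}, and the singularity criteria of Hausen, Mauz and Wrobel \cite{HMW20}. In these works the ambient toric variety is given, and the complete intersection is in good position in it. The extension of the hypersurface theorem to complete intersections was proposed in \cite[\S10.5]{Bat23}. In characteristic zero, a proof of the general abundance conjecture has recently been announced \cite{Ope26}. We do not use it. Our aim is an explicit construction which is valid in all characteristics.

\section{Introduction}

We solve the problem of \cite[\S10.5]{Bat23} with no assumption on the polytopes or on the characteristic. Every irreducible component of a nondegenerate complete intersection is again one (Remark \ref{components}), so let $Z$ be irreducible. As in \cite{Ish99}, a {\em minimal model} is a projective model with terminal singularities and nef canonical class. By a {\em Fano fibration} we mean a contraction $X\to B$ of normal projective varieties such that $\dim B<\dim X$, the singularities of $X$ are canonical, and $-K_X$ is relatively ample.

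Suppose first that $\dim P=d$ and $F(P)\neq\emptyset$. Let $\widetilde V$ be the toric variety of the polytope $F((1+\varepsilon)P)$ for $0<\varepsilon\ll1$. We prove the following.

\begin{itemize}
\item The closure $\widetilde Z$ of $Z$ in $\widetilde V$ has canonical singularities and semiample canonical class. Toric modifications of $\widetilde V$ give minimal models $\widehat Z$ with crepant morphisms $\widehat Z\to\widetilde Z$. All these models have rational singularities (Theorem \ref{minimal}).
\item With $\MV$ denoting the normalized mixed volume,
\begin{align*}
\kappa(Z)&=\min_{J\subseteq[r]}\bigl\{\dim(F(P)+P_J)-|J|\bigr\},\\
(K_{\widetilde Z})^n&=\MV(F(P),\dots,F(P),P_1,\dots,P_r).
\end{align*}
The Iitaka fibration is a monomial map onto a nondegenerate complete intersection (Theorems \ref{kodaira} and \ref{iitaka}).
\item Every plurigenus $g_m(Z)$, $m\ge1$, is an explicit alternating sum of numbers of interior lattice points of the polytopes $(m-1)F(P)+P_J$ (Theorem \ref{plurigenera}).
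\end{itemize}

For $r>1$ the condition $F(P)\ne\emptyset$ is no longer necessary for $\kappa(Z)\ge0$. We show that there is a largest subset $J^*\subseteq[r]$ such that $P_{J^*}$ has nonempty Fine interior inside its affine hull. We call it the {\em core}. The equations indexed by $J^*$ define a nondegenerate complete intersection $Z^*$ in a quotient torus of dimension $\dim P_{J^*}$, and the results above apply to $Z^*$. For arbitrary polytopes, Theorem \ref{general} gives the following.

\begin{itemize}
\item If $\dim P_{J^*}-|J^*|=n$, then $Z\to Z^*$ is birational. Otherwise $Z$ is birational to a Fano fibration and $\kappa(Z)=-\infty$.
\item In characteristic zero, $Z\to Z^*$ is the maximal rationally connected fibration of $Z$.
\end{itemize}

Two statements of \cite{Bat23} have to be modified already for $r=1$; we refer to the numbering of the arXiv version. The idea of using $F((1+\varepsilon)P)$ comes from that paper. There its normal fan is identified with that of $F(P)+C(P)$, where $C(P)$ is the canonical hull, and the latter fan is used to define the models. The identification is correct for $d\le3$. For every $d\ge4$ it can fail, and the model defined by $F(P)+C(P)$ need not have nef canonical class (Examples \ref{fan-ex} and \ref{notnef}). Secondly, the minimal models $\widehat Z$ need not be $\Q$-factorial (Example \ref{quintic}). The formulas of \cite{Bat23,Gie21} for the Kodaira dimension, the volume and the plurigenera remain true, since they are special cases of ours.

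The main difficulty is that the closures of the hypersurfaces $\{f_i=0\}$ in $\widetilde V$ may contain torus orbits and need not be nef divisors. So it is not clear that $\widetilde Z$ is normal or satisfies adjunction. We obtain both facts by pushing forward a twisted Koszul complex from a toric resolution.

Sections \ref{s-core} and \ref{s-fan} contain the convex geometry. Section \ref{s-van} recalls toric vanishing theorems and applies them to monomial projections of $Z$. We prove the adjunction theorem in Section \ref{s-adj}, construct minimal models in Section \ref{s-min}, and compute their invariants in Section \ref{s-kod}. Section \ref{s-gen} deals with arbitrary polytopes, and Section \ref{s-further} lists what remains open.

\section{Fine interiors and the core}\label{s-core}

All polytopes and all dilation factors are rational. For a polytope $Q$, let $L(Q)\subseteq M_\R$ be the linear subspace parallel to its affine hull, and let $l^*(Q)$ be the number of lattice points in its relative interior. If $L\subseteq M_\R$ is a rational subspace, the {\em projection along $L$} is the map $\pi\colon M_\R\to M_\R/L$. Its target carries the lattice $M/(M\cap L)$, which is dual to $N\cap L^\perp$. The set of primitive generators of the rays of a fan $\Sigma$ is denoted by $\Sigma[1]$.

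\begin{defi}
The {\em Fine interior} of a polytope $Q$ of any dimension is
\[ F(Q)=\{x\in Q\mid \<x,\nu\>\ge\ord_Q(\nu)+1\ \text{ for all }\nu\in N\setminus L(Q)^\perp\}. \]
\end{defi}

This is the usual Fine interior, taken in the affine hull of $Q$ with respect to the lattice $M\cap L(Q)$. It commutes with translations, and a point is its own Fine interior. If $Q$ is a lattice polytope, then $F(Q)$ contains the lattice points of the relative interior of $Q$. In that case $F(Q)=\emptyset$ implies $l^*(Q)=0$.

\begin{lemma}\label{sum}
Let $Q$ and $R$ be polytopes and let $\pi$ be the projection along a rational subspace $L$.

{\rm (a)} $\pi(F(R))\subseteq F(\pi(R))$.

{\rm (b)} If $L=L(Q)$, $x\in R$ and $\pi(x)\in F(\pi(R))$, then $F(Q)+x\subseteq F(Q+R)$.

{\rm (c)} $F(Q)+\lambda Q\subseteq F((1+\lambda)Q)$ for $\lambda\ge0$.
\end{lemma}

\begin{pf}
The inequalities defining $F(\pi(R))$ are among those defining $F(R)$. This gives (a). For (b), take $y\in F(Q)$ and $\nu\in N$ not constant on $Q+R$. If $\nu$ is not constant on $Q$, then $\<y,\nu\>\ge\ord_Q(\nu)+1$. Otherwise $\nu\in L^\perp$ and $\nu$ is not constant on $\pi(R)$, so $\<x,\nu\>\ge\ord_R(\nu)+1$. In both cases $\<x+y,\nu\>\ge\ord_{Q+R}(\nu)+1$. Part (c) is the case $R=\lambda Q$ of (b).
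\end{pf}

\begin{prop}\label{core}
Among the subsets $J\subseteq[r]$ with $F(P_J)\ne\emptyset$ there is one, $J^*$, which contains all the others. If $\pi$ is the projection along $L(P_{J^*})$, then $F(\pi(P_I))=\emptyset$ for every nonempty $I\subseteq[r]\setminus J^*$.
\end{prop}

\begin{pf}
The family in question contains $\emptyset$. Let $J$ be a member and let $\pi$ be the projection along $L(P_J)$. For any $I\subseteq[r]$ the polytope $\pi(P_{I\setminus J})$ is a translate of $\pi(P_I)$. Hence Lemma \ref{sum}(b) gives
\[ F(\pi(P_I))\neq\emptyset\ \Longrightarrow\ F(P_{I\cup J})\ne\emptyset . \]
By Lemma \ref{sum}(a), the family is therefore closed under unions, so $J^*$ exists. The same implication for $J=J^*$ proves the second statement.
\end{pf}

\begin{defi}
We call $J^*$ the {\em core} of $(P_1,\dots,P_r)$.
\end{defi}

\begin{ex}
Let $d=3$, let $f_1$ be a general quartic polynomial in $t_1,t_2$, and let $f_2$ be a general polynomial of degree one in $t_1,t_2,t_3$. Then $P$ has lattice width one, so $F(P)=\emptyset$. Nevertheless $Z$ is a curve of genus $3$. The core is $\{1\}$.
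\end{ex}

Now let $\dim P=d\ge1$, and let $\Sigma$ be a regular refinement of the normal fan of $P$. Every nonzero $\nu\in N$ is a sum, with repetitions, of generators of a cone of $\Sigma$, and $\ord_P$ is linear on this cone. Hence for $t>0$
\begin{equation}\label{finite}
F(tP)=\{x\in M_\R\mid\<x,\nu\>\ge t\ord_P(\nu)+1\ \text{ for all }\nu\in\Sigma[1]\}.
\end{equation}
For the same reason, if $F(tP)\ne\emptyset$, then its {\em support}
\[ S_F(tP)=\{\nu\in N\mid\ord_{F(tP)}(\nu)=t\ord_P(\nu)+1\} \]
is contained in $\Sigma[1]$. Following Bohnert \cite{Boh24}, we regard the inequalities \eqref{finite} as conditions on $(x,t)\in M_\R\times\R_{\ge0}$. They define a nonempty rational polyhedron $\mathcal F$ whose slice at height $t>0$ is $F(tP)$.

\begin{prop}\label{hollow}
Assume that $\dim P=d$ and $F(P)=\emptyset$. Then there is a smallest $\mu$ with $F(\mu P)\ne\emptyset$, and $\mu>1$. Put $L=L(F(\mu P))$ and $J=\{j\mid L(P_j)\subseteq L\}$, and let $\pi$ be the projection along $L$. Then $\dim L<d$, $J^*\subseteq J$, and $F(\pi(P_I))=\emptyset$ for every nonempty $I\subseteq[r]\setminus J$.
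\end{prop}

\begin{pf}
The number $\mu$ is the minimal height on $\mathcal F$. It is rational, and $\mu>1$ by Lemma \ref{sum}(c). An interior point of $F(\mu P)$ would satisfy \eqref{finite} for a smaller $t$, so $\dim L<d$.

As in \cite{Bat24}, the set $F(\mu\pi(P))$ is a single point. Indeed, take $x$ in the relative interior of $F(\mu P)$. Then $\pi(x)\in F(\mu\pi(P))$, and the inequalities \eqref{finite} which are equalities at $x$ have $\nu\in L^\perp$. If $\pi(y)\in F(\mu\pi(P))$, then $y$ satisfies these inequalities. So $x+\delta(y-x)\in F(\mu P)$ for small $\delta>0$, and $\pi(y)=\pi(x)$.

Let $I\subseteq[r]$ satisfy $F(\pi(P_I))\neq\emptyset$. Write $\mu\pi(P)=Q+R$ with $Q=\mu\pi(P_I)$ and $R=\mu\pi(P_{[r]\setminus I})$. The projections of $R$ and $Q+R$ along $L(Q)$ differ by a translation, so they have nonempty Fine interior by Lemma \ref{sum}(a). By Lemma \ref{sum}(b) and (c), the point $F(Q+R)$ contains a translate of $(\mu-1)\pi(P_I)$. Thus $\pi(P_I)$ is a point, that is, $I\subseteq J$. This proves the last statement. By Lemma \ref{sum}(a) the argument also applies to $I=J^*$.
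\end{pf}

\section{The ambient toric variety $\widetilde V$}\label{s-fan}

In this section $P$ is a lattice polytope of dimension $d\geq1$.

\begin{thm}\label{fan}
Assume that $F(\lambda P)\ne\emptyset$. For all sufficiently small $\varepsilon>0$ the polytopes $F((\lambda+\varepsilon)P)$ are $d$-dimensional and have the same normal fan $\widetilde\Sigma_\lambda$. Moreover:

{\rm (a)} $\widetilde\Sigma_\lambda[1]\subseteq S_F(\lambda P)$;

{\rm (b)} $\ord_{F((\lambda+\varepsilon)P)}=\ord_{F(\lambda P)}+\varepsilon h$, where $h$ does not depend on $\varepsilon$, and both $h$ and $\ord_{F(\lambda P)}$ are rational linear functions on each cone of $\widetilde\Sigma_\lambda$;

{\rm (c)} $h\le\ord_P$, with equality on $S_F(\lambda P)$.
\end{thm}

\begin{pf}
By Lemma \ref{sum}(c),
\begin{equation}\label{incl}
F(\lambda P)+\varepsilon P\subseteq F((\lambda+\varepsilon)P),
\end{equation}
so the right side is $d$-dimensional. Choose $\varepsilon_0>0$ such that $\mathcal F$ has no vertex in the strip $\lambda<t<\lambda+\varepsilon_0$, and let $0<\varepsilon<\varepsilon_0$. The vertices of $F((\lambda+\varepsilon)P)$ correspond to the edges $e$ of $\mathcal F$ which cross the strip. They have the form $x_e+\varepsilon y_e$ with $x_e,y_e\in M_\Q$ and $x_e\in F(\lambda P)$.

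The normal cone $\sigma_e$ at such a vertex is generated by those $\nu\in\Sigma[1]$ for which \eqref{finite} is an equality along $e$. Hence it is independent of $\varepsilon$. These equalities also hold at $(x_e,\lambda)$. This proves (a) and shows that $\ord_{F(\lambda P)}=\<x_e,\cdot\>$ on $\sigma_e$. So (b) holds with $h=\<y_e,\cdot\>$ on $\sigma_e$.

The inclusion \eqref{incl} gives $h\le\ord_P$. For $\nu\in S_F(\lambda P)$ we have
\[ \ord_{F((\lambda+\varepsilon)P)}(\nu)\ge(\lambda+\varepsilon)\ord_P(\nu)+1=\ord_{F(\lambda P)}(\nu)+\varepsilon\ord_P(\nu), \]
which is the opposite inequality.
\end{pf}

\begin{defi}
If $F(P)\ne\emptyset$, we put $\widetilde\Sigma=\widetilde\Sigma_1$ and denote the projective toric variety of this fan by $\widetilde V$.
\end{defi}

We now compare $\widetilde\Sigma$ with the fan used in \cite{Bat23}. The {\em canonical hull} of $P$ is the polytope
\[ C(P)=\{x\in M_\R\mid\<x,\nu\>\ge\ord_P(\nu)\ \text{ for all }\nu\in S_F(P)\}. \]
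The proof of \cite[Theorem 6.3]{Bat23} identifies $h$ with $\ord_{C(P)}$. This requires $h$ to be concave.

\begin{prop}
If $d\le3$ and $F(P)\ne\emptyset$, then $h=\ord_{C(P)}$. Thus $\widetilde\Sigma$ is the normal fan of $F(P)+C(P)$.
\end{prop}

\begin{pf}
Let $\nu_1,\nu_2\in\widetilde\Sigma[1]$ span a two-dimensional cone $\sigma\in\widetilde\Sigma$, and put $\nu=\nu_1+\nu_2$. The function $\ord_{F(P)}-h$ equals $1$ on $S_F(P)$ and $2$ at $\nu$. So $\nu\notin S_F(P)$, and the integer
\[ \ord_{F(P)}(\nu)-\ord_P(\nu)=2+\ord_P(\nu_1)+\ord_P(\nu_2)-\ord_P(\nu) \]
is at least $2$. The concave function $\ord_P$ is therefore linear on $\sigma$, and it equals $h$ there.

Since $d\le3$, it follows that for each $(d-1)$-dimensional cone of $\widetilde\Sigma$ there is $x\in P$ with $h=\<x,\cdot\>$ on this cone. Also $h\le\<x,\cdot\>$ everywhere. Hence $h$ is concave across every wall, and so it is concave. Finally $h=\ord_P$ on the set $S_F(P)\supseteq\widetilde\Sigma[1]$, so the polytope defined by $h$ is $C(P)$.
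\end{pf}

\begin{ex}\label{fan-ex}
Let $x_0,\dots,x_3$ be coordinates on $M_\R=\R^4$, put $s=x_1+x_2+x_3$, and consider
\[ P=\{x\in\R^4_{\ge0}\mid x_0\le2s-2,\ s\le5\}. \]
Up to permutations of $x_1,x_2,x_3$, its vertices are $(0,0,0,1)$, $(0,0,0,5)$ and $(8,0,0,5)$. Let $e_0,\dots,e_3$ be the standard basis of $N$, and put $u=e_1+e_2+e_3$ and $w=2u-e_0$. Take the twelve cones spanned by two of $e_1,e_2,e_3$, one of $e_0,w$, and one of $\pm u$. They form the regular fan $\Sigma$ of a $\P^1$-bundle over $\P^2\times\P^1$, and $\Sigma$ refines the normal fan of $P$. By \eqref{finite},
\[ F(P)=\{x\in\R^4_{\ge1}\mid x_0\le2s-3,\ s\le4\}, \]
because the remaining inequality $s\ge2$ is redundant. Up to the same permutations, the vertices of $F(P)$ are $(1,1,1,1)$, $(3,1,1,1)$, $(1,1,1,2)$ and $(5,1,1,2)$.

We have $\ord_P(u)=1$ and $\ord_{F(P)}(u)=3$. Hence $S_F(P)=\{e_0,e_1,e_2,e_3,w,-u\}$ and $C(P)=P$. But
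\[ F(P)+C(P)=\{x\in\R^4_{\ge1}\mid x_0\le2s-5,\ 4\le s\le9\} \]
has normal fan $\Sigma$. Its facet normal $u$ does not lie in $S_F(P)$, contrary to \cite[Theorem 6.3]{Bat23}. The product of $P$ with $[0,2]^{d-4}$ is such an example for any $d\geq4$.
\end{ex}

\section{Vanishing theorems and monomial projections}\label{s-van}

If $\psi$ is a rational linear function on each cone of a complete fan $\Sigma$, we put $D(\psi)=-\sum_{\nu\in\Sigma[1]}\psi(\nu)D_\nu$. This is a $\Q$-Cartier divisor, and its formation commutes with pullback to refinements. We write $D(Q)$ for $D(\ord_Q)$. The divisors $D(Q)$ are exactly the nef invariant $\Q$-divisors.

Let $V$ be the toric variety of a regular projective fan $\Sigma$, with $K_V=-\sum D_\nu$. The next lemma is a known form of the vanishing theorems of Demazure and Batyrev--Borisov; see \cite[\S\S9.2--9.3]{CLS11}. We recall the proof, because we need it over any field.

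\begin{lemma}\label{van}
Let $Q$ be a polytope whose normal fan is refined by $\Sigma$.

{\rm (a)} $H^q(V,K_V+\lceil D(Q)\rceil)$ has dimension $l^*(Q)$ for $q=d-\dim Q$ and vanishes otherwise.

{\rm (b)} $H^q(V,-\lceil D(Q)\rceil)$ has dimension $l^*(Q)$ for $q=\dim Q$ and vanishes otherwise.

{\rm (c)} Let $\varphi\colon V\to V'$ be a toric morphism to a projective toric variety. Let $D$ be an invariant $\Q$-divisor such that $D+\varphi^*H$ is nef for some ample $H$. Then $R^q\varphi_*\OO_V(\lfloor D\rfloor)=0$ for $q>0$. If $\varphi$ is birational, then also $R^q\varphi_*\OO_V(K_V+\lceil D\rceil)=0$ for $q>0$.
\end{lemma}

\begin{pf}
(a) Regard $\Sigma$ as a triangulation of a sphere $S\subset N_\R$ with vertex set $\Sigma[1]$. Fix $m\in M$ and put $g=\ord_{Q-m}$. The \v Cech computation of \cite[Theorem 9.1.3]{CLS11} is valid over any field. It identifies the part of degree $m$ in $H^q$ with the reduced cohomology $\widetilde H^{q-1}(\Gamma)$, where $\Gamma$ is the full subcomplex on the vertices $\nu$ with $g(\nu)\ge0$.

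Since $g$ is linear on cones, $\Gamma$ is a deformation retract of $S\cap\{g\ge0\}$. If $m$ lies in the relative interior of $Q$, then $\{g\ge0\}=L(Q)^\perp$, and we get a sphere of dimension $d-\dim Q-1$. Otherwise $\{g\geq0\}$ is a closed convex cone which is not a linear subspace, and we get a contractible space.

(b) This follows from (a) by Serre duality.

(c) By Serre vanishing and the Leray spectral sequence, it suffices to prove the vanishing of $H^q$ on $V$ after adding large multiples of $\varphi^*H$ to $D$. Then $D$ is nef, and it is also big if $\varphi$ is birational. So the second statement follows from (a). For the first, choose an ample invariant divisor $B$ with positive coefficients. Then $\lfloor D\rfloor=K_V+\lceil D+\varepsilon B\rceil$ for small $\varepsilon>0$, and (a) applies again.
\end{pf}

From now on $\Sigma$ refines the normal fan of $P$, and we refine it further whenever necessary. The polynomial $f_i$ defines a section $s_i$ of $\OO_V(D(P_i))$. Nondegeneracy says that these sections cut out, in every torus orbit, a smooth subscheme of codimension $r$ or the empty set. Hence their zero scheme $\overline Z$ is smooth, it is the closure of $Z$, and
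\[ K_{\overline Z}=(K_V+D(P))|_{\overline Z}. \]
The sheaf $\OO_{\overline Z}$ is resolved by the Koszul complex $\KK$, which has one summand $\OO_V(-D(P_J))$ in degree $-|J|$ for each $J\subseteq[r]$.

We also use two classical facts on mixed volumes. The intersection number $D(Q_1)\cdots D(Q_d)$ equals $\MV(Q_1,\dots,Q_d)$, normalized by $\MV(Q,\dots,Q)=d!\,{\rm vol}(Q)$ \cite[\S5.4]{Ful93}. By Minkowski's criterion \cite[Theorem 5.1.8]{Sch14},
\begin{equation}\label{mink}
\MV(Q_1,\dots,Q_d)>0\iff\dim\sum_{i\in I}Q_i\ge|I|\ \text{ for all }I\subseteq[d].
\end{equation}
If $Z\neq\emptyset$, then the class $[\overline Z]=D(P_1)\cdots D(P_r)$ has positive degree. So $\dim P_J\ge|J|$ for all $J$.

Let $L$ be a rational subspace and let $J\subseteq[r]$ satisfy $L(P_J)\subseteq L$. After multiplying the $f_j$ by monomials we may assume $P_j\subset L$ for $j\in J$. These polynomials then define a subscheme $Z_J$ of the quotient torus $\T_L=\Spec k[M\cap L]$, and the projection $p\colon\T\to\T_L$ maps $Z$ to $Z_J$.

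\begin{prop}\label{proj}
Let $Z$ be nondegenerate and let $\pi$ be the projection along $L$. Assume that every nonempty $I\subseteq[r]\setminus J$ satisfies $\dim\pi(P_I)>|I|$ or $l^*(\pi(P_I))=0$.

{\rm (a)} The system $(f_j)_{j\in J}$ on $\T_L$ is nondegenerate.

{\rm (b)} The fiber of $Z\to Z_J$ over any generic point $\eta$ of $Z_J$ is nonempty and irreducible, and $k(\eta)$ is algebraically closed in its function field. In particular, if $Z$ is irreducible, then so is $Z_J$.

{\rm (c)} If ${\rm char}\,k=0$ or $\dim Z_J=0$, then the general fibers are nondegenerate complete intersections with polytopes $\pi(P_i)$, $i\notin J$.
\end{prop}

\begin{pf}
Choose a smooth projective toric compactification $V_L$ of $\T_L$ whose fan refines the normal fan of $P_J$. Choose $\Sigma$ such that $p$ extends to $p\colon V\to V_L$. Then $p^{-1}(\T_L)\cong W\times\T_L$, where $W$ is the smooth projective toric variety defined by the cones of $\Sigma$ in $L^\perp$. The divisor $D(P_i)$ restricts to $D(\pi(P_i))$ on $W$. Let $X\subseteq V$ be the zero scheme of the $s_i$ with $i\notin J$, and let $\overline Z_J\subseteq V_L$ be the zero scheme of the $s_j$ with $j\in J$. Thus $\overline Z=X\cap p^{-1}(\overline Z_J)$.

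For a point $y\in\T_L$, not necessarily closed, let $\KK_y$ be the Koszul complex of the $s_i$, $i\notin J$, on $W_{k(y)}$. By Lemma \ref{van}(b), the summand indexed by $I$ contributes to its hypercohomology a space of dimension $l^*(\pi(P_I))$ in total degree $\dim\pi(P_I)-|I|$. By hypothesis, only $I=\emptyset$ contributes in degrees $\le0$. This summand is the last term of the complex, so no differential of the spectral sequence starts from it. Therefore
\begin{equation}\label{h0}
\HH^0(\KK_y)=k(y).
\end{equation}
In particular $\KK_y$ is not exact, and $X$ meets the fiber over $y$. The closed set $p(X)$ is thus all of $V_L$. Hence $\overline Z\to\overline Z_J$ is surjective.

(a) Let $y\in\overline Z_J$ be a closed point and let $z\in\overline Z$ lie over it. The restrictions of the $s_j$, $j\in J$, to the orbit of $z$ have independent differentials at $z$. They are pulled back from the orbit of $y$, so their differentials at $y$ are independent too.

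(b) By (a), $Z_J$ has pure dimension $\dim L-|J|$. The fiber $\overline Z_\eta$ is therefore a regular subscheme of $W_{k(\eta)}$ of pure codimension $r-|J|$, and $\KK_\eta$ resolves its structure sheaf. By \eqref{h0}, $H^0(\overline Z_\eta,\OO)=k(\eta)$. Since $\overline Z_\eta$ is normal and proper, (b) follows.

(c) For $\nu\in N\cap L^\perp$ we have $f_j^\nu=f_j$ for $j\in J$. So the scheme $\{f_1^\nu=\dots=f_r^\nu=0\}\subset\T$, which is empty or smooth of dimension $n$, maps to $Z_J$. There are finitely many such schemes. All these maps are smooth over a dense open subset of $Z_J$, and this is the required nondegeneracy.
\end{pf}

\begin{rem}\label{components}
Let $Z\ne\emptyset$, let $J$ be maximal with $\dim P_J=|J|$, and put $L=L(P_J)$. Then $\dim\pi(P_I)=\dim P_{I\cup J}-|J|>|I|$ for nonempty $I\subseteq[r]\setminus J$. By Proposition \ref{proj}, the components of $Z$ are the fibers over the finite set $Z_J$, and each of them is a nondegenerate complete intersection. For general complex coefficients this is due to Khovanski\u{\i} \cite{Kho16}.
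\end{rem}

{\em In the rest of the paper $Z$ is nonempty, irreducible and nondegenerate.}

\section{Toric closures and the adjunction}\label{s-adj}

\begin{defi}
A projective fan $\Sigma'$ is {\em adapted} to $P$ if there is a function $\psi\colon N_\R\to\R$, rational and linear on each cone of $\Sigma'$, such that
\[ a(\nu):=\psi(\nu)-\ord_P(\nu)-1\ge0\quad\text{for all }\nu\in N\setminus\{0\}, \]
with equality for $\nu\in\Sigma'[1]$.
\end{defi}

\begin{thm}\label{adj}
Let $\Sigma'$ be adapted to $P$, and let $Z'$ be the closure of $Z$ in the toric variety $V'$ of $\Sigma'$. Let $\Sigma$ refine $\Sigma'$, and write $\varphi$ for both $V\to V'$ and $\overline Z\to Z'$.

{\rm (a)} $Z'$ is normal and has rational singularities. That is, $Z'$ is Cohen--Macaulay, $R\varphi_*\OO_{\overline Z}=\OO_{Z'}$ and $R\varphi_*\omega_{\overline Z}=\omega_{Z'}$.

{\rm (b)} $K_{Z'}=D(\psi)|_{Z'}$ is $\Q$-Cartier, and
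\[ K_{\overline Z}=\varphi^*K_{Z'}+\sum_{\nu\in\Sigma[1]}a(\nu)\,D_\nu|_{\overline Z}, \]
where the sum is exceptional over $Z'$. In particular, $Z'$ has canonical singularities.

{\rm (c)} If $a(\nu)>0$ for all nonzero $\nu\in N\setminus\Sigma'[1]$, then $Z'$ has terminal singularities.
\end{thm}

The proof rounds up the discrepancy divisor, as in the connectedness theorem of Shokurov and Koll\'ar \cite[Theorem 5.48]{KM98}. Its last step is the splitting argument of Kov\'acs \cite{Kov00}. Lemma \ref{van} takes the place of the vanishing theorems that these arguments use in characteristic zero.
\medskip

\begin{pf}
Put
\[ A=K_V+D(P)-\varphi^*D(\psi)=\sum_{\nu\in\Sigma[1]}a(\nu)D_\nu,\qquad E=\lceil A\rceil . \]
The divisor $E$ is effective and exceptional over $V'$, so $\varphi_*\OO_V(E)=\OO_{V'}$. For every $J\subseteq[r]$,
\[ E-D(P_J)=K_V+\bigl\lceil D(P_{[r]\setminus J})-\varphi^*D(\psi)\bigr\rceil . \]
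By Lemma \ref{van}(c), no term of the finite resolution $\KK\otimes\OO_V(E)$ of $\OO_{\overline Z}(E)$ has higher direct images. Hence $R^q\varphi_*\OO_{\overline Z}(E)=0$ for $q>0$, and the resolution stays exact under $\varphi_*$. In particular the composition
\[ \OO_{V'}\longrightarrow\OO_{Z'}\hookrightarrow\varphi_*\OO_{\overline Z}\hookrightarrow\varphi_*\OO_{\overline Z}(E) \]
is surjective. So both inclusions are equalities. The first equality shows that $Z'$ is normal.

The second equality shows that $E|_{\overline Z}$ is exceptional over $Z'$. Indeed, if one of its components were mapped onto a divisor $G\subset Z'$, then $\varphi$ would be an isomorphism over the generic point of $G$, and the inclusion would be strict there. Now push forward the equality $K_{\overline Z}=(\varphi^*D(\psi)+A)|_{\overline Z}$. This gives the formulas in (b). Since $\overline Z$ is smooth and $A\ge0$, the singularities of $Z'$ are canonical.

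For (c), let $G\subset\overline Z$ be a prime divisor which is exceptional over $Z'$. It lies outside $\T$. By transversality its generic point belongs to the open orbit of some $D_\nu$. If $\nu\in\Sigma'[1]$, then $V\to V'$ is an isomorphism near this orbit, which is impossible. So the discrepancy $a(\nu)$ of $G$ is positive.

It remains to finish (a). The terms $\OO_V(K_V+D(P_{[r]\setminus J}))$ of the Koszul resolution of $\omega_{\overline Z}$ have no higher direct images, so $R\varphi_*\omega_{\overline Z}=\varphi_*\omega_{\overline Z}$. We have shown that the composition
\[ \OO_{Z'}\to R\varphi_*\OO_{\overline Z}\to R\varphi_*\OO_{\overline Z}(E) \]
is an isomorphism. By Grothendieck duality, the trace map $\varphi_*\omega_{\overline Z}[n]\to\omega^\bullet_{Z'}$ has a right inverse. The dualizing complex $\omega^\bullet_{Z'}$ is therefore concentrated in one degree, and $Z'$ is Cohen--Macaulay. The sheaf $\varphi_*\omega_{\overline Z}$ is torsion free of rank one, so the trace map is an isomorphism. Dualizing again gives $R\varphi_*\OO_{\overline Z}=\OO_{Z'}$.
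\end{pf}

\section{Canonical and minimal models}\label{s-min}

In this section and the next we assume that $\dim P=d\geq1$ and $F(P)\ne\emptyset$. Let $\widehat\Sigma$ be any projective simplicial refinement of $\widetilde\Sigma$ with $\widehat\Sigma[1]=S_F(P)$. By Theorem \ref{fan}(a), such fans can be obtained by star subdivisions at the elements of $S_F(P)$; see \cite[\S11.1]{CLS11}. Let $\widehat V$ be the toric variety of $\widehat\Sigma$. We denote the closures of $Z$ in $\widetilde V$ and $\widehat V$ by $\widetilde Z$ and $\widehat Z$. The first one involves no choices, and as in \cite{Bat23} we call it the {\em canonical model} of $Z$.

\begin{thm}\label{minimal}
The variety $\widetilde Z$ is normal with canonical singularities, and $K_{\widetilde Z}=D(F(P))|_{\widetilde Z}$ is semiample. The variety $\widehat Z$ is a minimal model of $Z$, and the morphism $\widehat Z\to\widetilde Z$ is crepant. Both varieties have rational singularities.
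\end{thm}

\begin{pf}
Take $\psi=\ord_{F(P)}$. Then $a(\nu)\ge0$ for all nonzero $\nu\in N$, with equality exactly on $S_F(P)$. By Theorem \ref{fan}, both $\widetilde\Sigma$ and $\widehat\Sigma$ are adapted to $P$, with this same function $\psi$. The fan $\widehat\Sigma$ satisfies the hypothesis of Theorem \ref{adj}(c). The divisor $D(F(P))$ is the pullback of an ample $\Q$-divisor class under the toric morphism $\vartheta\colon\widetilde V\to V_{F(P)}$ onto the toric variety of $F(P)$. All statements now follow from Theorem \ref{adj}.
\end{pf}

\begin{rem}
If $\dim F(P)=d$, then the normal fan of $F(P)$ is adapted to $P$ as well. The closure of $Z$ in $V_{F(P)}$ then has canonical singularities and ample canonical class, so it is the projective spectrum of the canonical ring of $Z$.
\end{rem}

\begin{ex}\label{notnef}
Let $Z$ be a nondegenerate complex hypersurface whose Newton polytope is the one in Example \ref{fan-ex}. Its closure in the toric variety of $F(P)+C(P)$ is the smooth threefold $\overline Z$. We have $a(u)=1$, so
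\[ K_{\overline Z}=\varphi^*K_{\widetilde Z}+D_u|_{\overline Z}. \]
The last divisor is nonzero, because $u$ attains its minimum on a triangle of $P$. It is exceptional over $\widetilde Z$ by Theorem \ref{adj}(b). By the negativity lemma \cite[Lemma 3.39]{KM98}, $K_{\overline Z}$ is not nef. Thus the change of fan is necessary for \cite[Theorem 8.1]{Bat23}. The same argument applies to $P\times[0,2]^{d-4}$.
\end{ex}

\begin{ex}\label{quintic}
Let $G$ be a general complex quartic form in $z_0,\dots,z_4$, and consider
\[ f=z_0G+z_1^5+z_2^5 \]
on the torus of $\P^4$. The exponent of $z_0z_1z_2z_3z_4$ is an interior point of $P$, and $P$ lies in the simplex of all quintic monomials. So $F(P)$ consists of this point.

Represent a nonzero $\nu\in N$ by weights $(w_0,\dots,w_4)\in\Z^5_{\ge0}$ with $\min w_i=0$, and let $w(f)$ be the least weight of a monomial of $f$. Then $\nu\in S_F(P)$ if and only if $\sum w_i=w(f)+1$. Since $f$ contains all monomials $z_0z_i^4$, we have $w(f)\le w_0$. So the equation forces $w_1+\dots+w_4\le1$, then $w(f)=0$, and finally $\sum w_i=1$. Therefore $\widehat V=\widetilde V=\P^4$, and $\widehat Z$ is the quintic $\{f=0\}$.

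Let $\zeta$ be a primitive fifth root of unity. The surfaces $\{z_0=z_1+\zeta z_2=0\}$ and $\{G=z_1+z_2=0\}$ lie on $\widehat Z$ and meet in four points. Hence $\widehat Z$ is not $\Q$-factorial, and this property has to be omitted from \cite[Theorem 8.2]{Bat23}.
\end{ex}

\begin{rem}\label{qfact}
In characteristic zero, $\widehat Z$ has a small projective $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM10}. This is a $\Q$-factorial minimal model with semiample canonical class, and it is still crepant over $\widetilde Z$.
\end{rem}

\section{The Kodaira dimension and the plurigenera}\label{s-kod}

We abbreviate $F=F(P)$. The following example shows that the Kodaira dimension need not equal $\min\{\dim F,n\}$.

\begin{ex}\label{product}
Let $f_1$ be a general quartic polynomial in $t_1,t_2$ and $f_2$ a general cubic polynomial in $t_3,t_4$. Then $F$ is a triangle and $n=2$. But $Z$ is a product of curves of genera $3$ and $1$, so $\kappa(Z)=1=\dim(F+P_1)-1$.
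\end{ex}

\begin{thm}\label{kodaira}
One has
\[ \kappa(Z)=\min_{J\subseteq[r]}\{\dim(F+P_J)-|J|\} \]
and
\[ (K_{\widehat Z})^n=(K_{\widetilde Z})^n=\MV(\underbrace{F,\dots,F}_{n},P_1,\dots,P_r). \]
\end{thm}

\begin{pf}
Let $\Sigma$ refine $\widehat\Sigma$, and let $D(\Delta)$ be an ample divisor on $V$. The classes $K_{\widetilde Z}$ and $K_{\widehat Z}$ pull back to $D(F)|_{\overline Z}$. This gives the second formula. Since $K_{\widetilde Z}$ is semiample and $\widetilde Z$ is canonical, $\kappa(Z)$ is the largest $j\le n$ with
\[ D(F)^j\cdot D(\Delta)^{n-j}\cdot D(P_1)\cdots D(P_r)>0. \]
Apply \eqref{mink}. Subfamilies containing $\Delta$ impose no condition, and $\dim P_J\ge|J|$ holds for all $J$. The remaining conditions are $\dim(F+P_J)\ge j+|J|$ for all $J$.
\end{pf}

\begin{thm}\label{iitaka}
Let $J$ be maximal among the subsets which attain the minimum in Theorem \ref{kodaira}. Put $L=L(F+P_J)$ and let $\pi$ be the projection along $L$. Then $Z_J\subset\T_L$ is an irreducible nondegenerate complete intersection, and $Z\to Z_J$ is birational to the Iitaka fibration of $Z$.

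In characteristic zero its general fiber is a nondegenerate complete intersection of Kodaira dimension $0$ with polytopes $\pi(P_i)$, $i\notin J$. The Fine interior of their sum is a point.
\end{thm}

\begin{pf}
For nonempty $I\subseteq[r]\setminus J$ the choice of $J$ gives
\begin{equation}\label{strict}
\dim\pi(P_I)=\dim(F+P_{I\cup J})-\dim(F+P_J)>|I|.
\end{equation}
So Proposition \ref{proj} applies, and $\dim Z_J=\kappa(Z)$. The Iitaka fibration is the Stein factorization of $\vartheta\colon\widetilde Z\to V_{F}$. The function field of its base is thus the algebraic closure of $k(\vartheta(\widetilde Z))$ in $k(Z)$. Since $L(F)\subseteq L$, we have $k(\vartheta(\widetilde Z))\subseteq k(Z_J)$. Both fields have transcendence degree $\kappa(Z)$, and the second is algebraically closed in $k(Z)$. This proves the first part.

In characteristic zero the general fiber is irreducible of Kodaira dimension $0$ by Iitaka's theorem, and it is nondegenerate by Proposition \ref{proj}(c). The sum of its polytopes is a translate of $\pi(P)$, which has nonempty Fine interior by Lemma \ref{sum}(a). If $L=M_\R$, there is nothing more to prove. Otherwise apply Theorem \ref{kodaira} to the fiber. By \eqref{strict}, the minimum $0$ can only be attained at the empty set. Hence $\dim F(\pi(P))=0$.
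\end{pf}

We turn to the plurigenera $g_m(Z)=h^0(\overline Z,mK_{\overline Z})$. When the polytopes have different dimensions, the spectral sequence of the Koszul complex need not degenerate. We isolate a quotient complex whose cohomology lies in a single degree.

\begin{thm}\label{plurigenera}
For $m\ge1$ put
\[ \rho_m(J)=\dim((m-1)F+P_J)-|J|. \]
Let $\mathcal J_m$ be the family of all $J\subseteq[r]$ such that $\rho_m(J')\ge n$ for every $J'\supseteq J$. Then
\[ g_m(Z)=\sum_{J\in\mathcal J_m}(-1)^{\rho_m(J)-n}\;l^*\bigl((m-1)F+P_J\bigr). \]
\end{thm}

\begin{pf}
Write $Q=(m-1)F$ and $\rho=\rho_m$, and let $\Sigma$ refine $\widetilde\Sigma$.

{\em Step 1.} We have $K_V+D(P)=D(F)+A$, where $A\ge0$ and $A|_{\overline Z}$ is exceptional over $\widetilde Z$. Since $D(F)+A$ is integral,
\begin{equation}\label{sandwich}
mD(F)\ \le\ K_V+D(P)+\lceil D(Q)\rceil\ \le\ mD(F)+mA.
\end{equation}
Adding an effective exceptional divisor to a pullback does not change the global sections. So the restrictions of these three divisors to $\overline Z$ have the same sections. By Serre duality on $\overline Z$,
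\[ g_m(Z)=h^n(\overline Z,-\lceil D(Q)\rceil|_{\overline Z})=\dim\HH^n(\mathcal C),\qquad\mathcal C=\KK\otimes\OO_V(-\lceil D(Q)\rceil). \]
Also $\HH^q(\mathcal C)=0$ for $q>n$. By Lemma \ref{van}(b), the summand of $\mathcal C$ indexed by $J$ contributes a space of dimension $l^*(Q+P_J)$ in total degree $\rho(J)$, and nothing else. A family $\mathcal A$ of subsets of $[r]$ which is stable under taking subsets defines a subcomplex $\mathcal C_{\mathcal A}$.

{\em Step 2.} Call $K\subseteq[r]$ {\em closed} if $\rho(J)>\rho(K)$ for all $J\supsetneq K$. The function $\rho$ is submodular:
\[ \rho(J)+\rho(K)\ge\rho(J\cup K)+\rho(J\cap K). \]
So for closed $K$ we have $\rho(J)\ge\rho(J\cap K)$, with strict inequality unless $J\subseteq K$. If $K$ and $K'$ are closed and $J\supsetneq K\cap K'$, then applying this twice gives $\rho(J)>\rho(K\cap K')$. Thus $K\cap K'$ is closed, and $\rho(K\cap K')\le\rho(K)$.

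Let $\mathcal D$ be the complement of $\mathcal J_m$. Given $J\in\mathcal D$, choose a maximal set among the minimizers of $\rho$ on the supersets of $J$. This set is closed and has $\rho<n$. Hence $\mathcal D$ is the union of the power sets $2^K$ over all closed $K$ with $\rho(K)<n$.

{\em Step 3. If $K$ is closed, then $\HH^q(\mathcal C_{2^K})=0$ for $q>\rho(K)$.} Put $L=L(Q+P_K)$. As in \eqref{strict}, Proposition \ref{proj} applies to $L$ and $K$. We may assume that $\Sigma$ has been chosen so that the morphisms $p\colon V\to V_L$ from its proof exist for all closed $K$, and that the fan of $V_L$ also refines the normal fan of $Q$. Then $D(Q)$ is $\Q$-linearly equivalent to a pullback from $V_L$. By Lemma \ref{van}(c), the sheaf $\mathcal G=\OO_V(\lfloor-D(Q)\rfloor)$ has no higher direct images under $p$.

Let $\KK'$ be the Koszul complex of the $s_j$, $j\in K$, on $V_L$. Then $\mathcal C_{2^K}=p^*\KK'\otimes\mathcal G$, and the projection formula gives $Rp_*\mathcal C_{2^K}=\KK'\otimes p_*\mathcal G$. The cohomology sheaves of this complex lie in degrees $\le0$. They are supported on $\overline Z_K$, which has dimension $\rho(K)$. The claim follows.

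{\em Step 4.} Let $\mathcal A=2^{K_1}\cup\dots\cup2^{K_l}$, where the $K_i$ are closed and $\rho(K_i)<n$. We show by induction on $l$ that $\HH^q(\mathcal C_{\mathcal A})=0$ for $q\ge n$. Let $\mathcal A'$ be the union of the first $l-1$ power sets. There is an exact sequence
\[ 0\to\mathcal C_{\mathcal A'\cap2^{K_l}}\to\mathcal C_{\mathcal A'}\oplus\mathcal C_{2^{K_l}}\to\mathcal C_{\mathcal A}\to0 . \]
The family on the left is the union of the $2^{K_i\cap K_l}$ with $i<l$, and by Step 2 the induction hypothesis applies to it. Together with Step 3 this proves the claim.

Taking $\mathcal A=\mathcal D$, we get $\HH^q(\mathcal C)=\HH^q(\mathcal C/\mathcal C_{\mathcal D})$ for $q\ge n$. The summands of the quotient are indexed by $\mathcal J_m$ and contribute only in degrees $\ge n$. So the hypercohomology of the quotient is concentrated in degree $n$, and $g_m(Z)=(-1)^n\chi(\mathcal C/\mathcal C_{\mathcal D})$. This is the stated formula.
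\end{pf}

\begin{ex}
In Example \ref{product} we have $\mathcal J_1=\{\{1,2\}\}$, and $\mathcal J_m=\{\{2\},\{1,2\}\}$ for $m\ge2$. The theorem gives $g_1=3$ and $g_m=\binom{m+2}2-\binom{m-2}2=4m-2$ for $m\geq2$, as expected.
\end{ex}

\begin{rem}
Let $r=1$. Theorem \ref{kodaira} gives $\kappa(Z)=\min\{\dim F,d-1\}$. Substituting $D(P)=D(F)+\sum D_\nu+A$ into $D(F)^{d-1}\cdot D(P)$ gives the volume formula of \cite[Theorem 9.4]{Bat23}, because $D(F)^{d-1}\cdot A=0$. Taking sections of \eqref{sandwich} on $V$ shows that $l^*((m-1)F+P)=|mF\cap M|$. So Theorem \ref{plurigenera} becomes Giesler's formula \cite[Theorem 1.1]{Gie21}.
\end{rem}

\section{Arbitrary Newton polytopes}\label{s-gen}

We now drop all assumptions on $P_1,\dots,P_r$. Let $J^*$ be their core, put $L^*=L(P_{J^*})$, and let $Z^*=Z_{J^*}\subset\T_{L^*}$.

\begin{thm}\label{general}
Let $Z$ be any irreducible nondegenerate complete intersection.

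{\rm (a)} $Z^*$ is an irreducible nondegenerate complete intersection of dimension $\dim P_{J^*}-|J^*|$, and $Z\to Z^*$ is dominant. Either $Z^*$ is a point, or the results of Sections \ref{s-min} and \ref{s-kod} apply to it.

{\rm (b)} If $\dim Z^*=n$, then $Z\to Z^*$ is birational. In particular, $Z$ has a minimal model with semiample canonical class.

{\rm (c)} If $\dim Z^*<n$, then $Z$ is birational to the total space of a Fano fibration, and $\kappa(Z)=-\infty$.

{\rm (d)} In characteristic zero, $Z\to Z^*$ is birational to the maximal rationally connected fibration of $\overline Z$.
\end{thm}

\begin{pf}
By Proposition \ref{core}, Proposition \ref{proj} applies to $L^*$ and $J^*$. This gives (a). It also shows that $k(Z^*)$ is algebraically closed in $k(Z)$, which gives (b). For (c) and (d) we use two reductions to a smaller torus.

{\em Case 1: $\dim P<d$.} Then $Z\cong Z'\times(k^*)^e$ with $e>0$, where $Z'\subset\T_{L(P)}$ is nondegenerate and has the same core. So $Z$ is birational to the Fano fibration $\overline{Z'}\times\P^e\to\overline{Z'}$.

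{\em Case 2: $\dim P=d$ and $F(P)=\emptyset$.} Take $\mu$, $L$ and $J$ from Proposition \ref{hollow}. By Proposition \ref{proj}, $Z_J\subset\T_L$ is irreducible and nondegenerate, and $k(Z_J)$ is algebraically closed in $k(Z)$. We have $\dim L<d$. Since $J^*\subseteq J$, the core of $(P_j)_{j\in J}$ is again $J^*$.

Apply Theorem \ref{fan} with $\lambda=\mu$, and put
\[ \psi=\ord_{F(\mu P)}-(\mu-1)h. \]
Since $\mu>1$ and $h\le\ord_P$, every nonzero $\nu\in N$ satisfies
\[ \psi(\nu)\ge\mu\ord_P(\nu)+1-(\mu-1)\ord_P(\nu)=\ord_P(\nu)+1, \]
with equality on $S_F(\mu P)\supseteq\widetilde\Sigma_\mu[1]$. So $\widetilde\Sigma_\mu$ is adapted to $P$. By Theorem \ref{adj}, the closure $X$ of $Z$ in the toric variety of $\widetilde\Sigma_\mu$ has canonical singularities, and
\[ -K_X=\bigl((\mu-1)D(h)-D(F(\mu P))\bigr)|_X . \]
The class of $D(F(\mu P))$ is pulled back from the toric variety $V_{F(\mu P)}\supset\T_L$, and $D(F(\mu P))+\varepsilon D(h)$ is ample. Hence $-K_X$ is ample over $V_{F(\mu P)}$. The Stein factorization is a contraction $X\to B$ with $B$ birational to $Z_J$. It is either birational or a Fano fibration.

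(c) We use induction on $d$. Since $\dim Z^*<n$, one of the two cases occurs. It produces a Fano fibration, unless we are in Case 2 and $Z$ is birational to $Z_J$. Then the induction hypothesis applies to $Z_J$. The total space of a Fano fibration is covered by curves on which the canonical class is negative, so $\kappa(Z)=-\infty$.

(d) We first show by induction on $d$ that $\overline Z$ is rationally connected if $J^*=\emptyset$. This is clear for $d=0$. For $d>0$ one of the two cases occurs, and Case 1 follows directly from the induction hypothesis. In Case 2 the base $B$ is rationally connected by induction. The general fiber of $X\to B$ is a point or a Fano variety with canonical singularities, and such varieties are rationally connected \cite{Zha06}. A fibration with rationally connected base and general fiber has rationally connected total space \cite{GHS03}. This proves the claim.

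In general, Proposition \ref{proj}(c) shows that the general fiber of $Z\to Z^*$ is a nondegenerate complete intersection. It is irreducible by Proposition \ref{proj}(b), and its core is empty by Proposition \ref{core}. So its smooth projective models are rationally connected. On the other hand $\kappa(Z^*)\ge0$ by (a), so $Z^*$ is not uniruled. These two properties characterize the maximal rationally connected fibration.
\end{pf}

\begin{coro}
One has $\kappa(Z)\ge0$ if and only if $\dim P_{J^*}-|J^*|=d-r$. All plurigenera of $Z$ depend only on $P_1,\dots,P_r$, and not on the coefficients or on the characteristic.
\end{coro}

\begin{pf}
Combine Theorem \ref{general} with Theorem \ref{plurigenera} for $Z^*$.
\end{pf}

\begin{coro}
Let $1\le r<d$, and let all $P_i$ be $d$-dimensional. If $F(P)\neq\emptyset$, then $\kappa(Z)=\min\{\dim F(P),d-r\}$. If $F(P)=\emptyset$, then $\kappa(Z)=-\infty$, and in characteristic zero $\overline Z$ is rationally connected.
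\end{coro}

\begin{pf}
If $J^*\ne\emptyset$, then $L^*=M_\R$, and Proposition \ref{core} forces $J^*=[r]$. So $F(P)=\emptyset$ implies that $Z^*$ is a point. Now apply Theorems \ref{kodaira} and \ref{general}.
\end{pf}

\section{Further questions}\label{s-further}

\subsection{$\Q$-factorial models}
In positive characteristic we have not proved that $\widehat Z$ admits a small $\Q$-factorialization; compare Remark \ref{qfact}. In Example \ref{quintic} such a modification cannot come from a small toric modification of $\widehat V=\P^4$. Likewise, the Fano fibrations of Theorem \ref{general} need not have relative Picard number one. It would be interesting to construct $\Q$-factorial minimal models and Mori fiber spaces explicitly in every characteristic.

\subsection{Fibers in positive characteristic}
We used generic smoothness to show that the general fibers in Theorems \ref{iitaka} and \ref{general} are nondegenerate. Is there a bound on the characteristic, in terms of the polytopes, above which this remains true? When are the fibers of $Z\to Z^*$ separably rationally connected?

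\subsection{Calabi--Yau complete intersections}
If $\dim P=d$ and $F(P)$ is a lattice point, then Theorem \ref{minimal} gives a model with canonical singularities and trivial canonical class. No nef-partition and no quasismoothness assumption is needed. It is natural to ask for which of these systems the dualities of \cite{BB96,ACG26} can be defined.

\end{document}
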